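\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RNP}{{\rm RNP}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title{Infinite tree property and the infinite diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We prove that a Banach space contains a
bounded $\delta$-tree for some $\delta>0$ if and only if it admits
a bilipschitz embedding of the infinite diamond. This answers a
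question of Ostrovskii, who proved the equivalence for dual
spaces. The same holds for diamonds with any finite number of
branches. Geodesics of the diamond are mapped onto curves obtained
by rearranging convex decompositions in the tree, and the
rearrangements are chosen by a random coding argument.

\section{Introduction}

Bounded $\delta$-trees are the simplest sets whose presence rules
out the Radon-Nikod\'ym property (\RNP). Every dual space without
the \RNP\ contains such a tree \cite{Ste75}, but some other spaces
without the \RNP\ do not \cite{BR80}. Background on trees and on
the \RNP\ can be found in \cite{BL00,Pis16}.\medskip

In response to a problem of Johnson, Ostrovskii \cite{Ost14b}
showed that a space $X$ fails the \RNP\ exactly when it contains a
bilipschitz image of a thick family of geodesics. He obtains the
geodesics from a bush, by listing the terms of its convex
decompositions in different orders. The metric on the resulting
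family is inherited from $X$. When the bush is a $\delta$-tree,
the rearrangements are indexed by one fixed metric space, the
infinite diamond. Whether this space itself must then embed into
$X$ was left open in \cite[Section 1]{Ost14a}. We answer this
question in the affirmative.

\begin{definition} A family $\{x_t\}$ in a Banach space, indexed by
finite sequences $t$ of signs $\pm1$ (called {\it nodes}), is a
{\it $\delta$-tree} if
\[x_t=\tfrac12(x_{t,1}+x_{t,-1})\quad\hbox{and}\quad
\|x_{t,1}-x_t\|\ge\delta\] for all $t$. A space containing a
bounded $\delta$-tree for some $\delta>0$ is said to have the {\it
infinite tree property}.
\end{definition}

\begin{definition} Let $b\ge2$. The graph $D_{0,b}$ is one edge of
length $1$, whose ends are called the bottom and the top. The
graph $D_{n+1,b}$ is obtained by replacing each edge of $D_{n,b}$
with $b$ independent paths, each consisting of two edges of length
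$2^{-n-1}$. The union of the vertex sets, with the shortest path
metric $d$, is denoted by $D_{\omega,b}$. The {\it infinite
diamond} is $D_\omega=D_{\omega,2}$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{T:Main} If the unit ball of a Banach space $X$
contains a $\delta$-tree, then, for every $b\ge2$, the space
$D_{\omega,b}$ admits a bilipschitz embedding into $X$ with
distortion bounded in terms of $\delta$ and $b$ only.
\end{theorem}

The converse, a special case, and a weaker form were known:

\begin{theorem}[\cite{Ost11}]\label{T:Converse} A Banach space
containing a bilipschitz image of $D_\omega$ has the infinite tree
property.
\end{theorem}

\begin{theorem}[\cite{Ost14a}]\label{T:Known} {\rm (a)} Every dual
space without the \RNP\ contains a bilipschitz image of
$D_\omega$.

{\rm (b)} If $X$ has the infinite tree property, then some map
$D_\omega\to X$ satisfies the bilipschitz inequalities for all
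pairs of vertices which belong to one quadrilateral of the
construction.
\end{theorem}

Finite diamonds embed with uniformly bounded distortion into every
non-superreflexive space, by \cite{JS09} for $b=2$ and by
\cite{OR17} for all $b$. For recent work on diamonds and ordinal
tree indices see \cite{BLP26}. Since $D_\omega$ is isometric to a
subset of $D_{\omega,b}$, we get:

\begin{corollary}[of Theorems \ref{T:Main} and \ref{T:Converse}] Let
$b\ge2$. A Banach space has the infinite tree property if and only
if it admits a bilipschitz embedding of $D_{\omega,b}$. In
particular, $D_\omega$ is a test space for this property, and the
embeddability of $D_{\omega,b}$ into a Banach space does not
depend on $b$.
\end{corollary}

\begin{remark} The map in Theorem \ref{T:Known}(b) replaces a segment
in the direction $x_t$ by a parallelogram with sides in the
directions $x_{t,1}$ and $x_{t,-1}$. It separates the two new
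vertices, but later vertices on the two sides may collide. The
difficulty is greatest near the ends of a subdiamond. For example,
the $2^n$ edges of $D_{n,2}$ at the bottom must receive uniformly
separated directions, whereas different elements of a
$\delta$-tree may coincide. The proof of Theorem \ref{T:Known}(a)
uses Stegall's functionals, which keep entire branches of the tree
apart. We have only one functional for each step of the tree, and
we show that along suitable random paths these functionals retain
enough information.
\end{remark}

All Banach spaces are real. Our terminology on embeddings follows
\cite{Ost13}.

\section{Proof of the main result}

We fix $b$ and a $\delta$-tree $\{x_t\}$ in the unit ball of $X$,
so that $\delta\le1$. All constants chosen below ultimately depend
only on $\delta$ and $b$.

\subsection{Coordinates on the diamond}

As in \cite{Ost14b}, one direction is reserved for the parameter
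along geodesics. Pick $e\in X$ and $e^*\in X^*$ with
$\|e\|=\|e^*\|=e^*(e)=1$, and put
\[X_0=\ker e^*,\qquad y_t=\tfrac12\bigl(x_t-e^*(x_t)e\bigr).\]
The vectors $y_t$ lie in the unit ball of $X_0$ and satisfy
$y_t=\frac12(y_{t,1}+y_{t,-1})$.

Number the $b$ paths which replace each edge. Let $\Sigma$ be the
set of sequences $\sigma=(\sigma_0,\sigma_1,\dots)$ with terms in
$\{1,\dots,b\}$, and write $\sigma|n=(\sigma_0,\dots,\sigma_{n-1})$.
Each $\sigma$ determines a geodesic from the bottom to the top,
which follows path number $\sigma_n$ whenever an edge of $D_{n,b}$
is replaced. For dyadic $\tau\in[0,1]$, let $[\tau,\sigma]$ be the
vertex of this geodesic at distance $\tau$ from the bottom. Every
vertex has this form. If $\tau\in2^{-n}\Z\setminus2^{1-n}\Z$ and
$n\ge1$, then $[\tau,\sigma]$ determines, and is determined by,
$\tau$ and $\sigma|n$. The edges of $D_{n,b}$ correspond to pairs
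$(I,\sigma|n)$, where $I$ is a dyadic interval of {\it level} $n$,
that is, of length $2^{-n}$.

By a {\it triple} we mean $(\tau,\sigma,\sigma')$ with
$\tau\in[0,1]$ and $\sigma\ne\sigma'$. In connection with a
triple, $k$ always denotes the least index with
$\sigma_k\ne\sigma'_k$. We put
\[\lambda_n(\tau)={\rm dist}(\tau,2^{-n}\Z),\qquad
\Delta f=f(\tau,\sigma)-f(\tau,\sigma').\] The two geodesics meet
at the points of $2^{-k}\Z$. Hence, for dyadic $\tau$,
\begin{equation}\label{E:Dist}
d([\tau,\sigma],[\tau,\sigma'])\le2\lambda_k(\tau).
\end{equation}

\begin{definition} A map $f:[0,1]\times\Sigma\to X_0$ is {\it
$\Lambda$-admissible} if it is $\Lambda$-Lipschitz in $\tau$ for
each $\sigma$, and $f(\tau,\sigma)$ depends only on $\sigma|n$
whenever $\tau\in2^{-n}\Z$. It {\it $c$-separates} a triple if
$\|\Delta f\|\ge c\lambda_k(\tau)$.
\end{definition}

Comparison with the nearest point of $2^{-k}\Z$ shows that a
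$\Lambda$-admissible map satisfies
\begin{equation}\label{E:Upper}
\|\Delta f\|\le2\Lambda\lambda_k(\tau).
\end{equation}

\begin{lemma}\label{L:Reduce} If a $\Lambda$-admissible map $f$
$c$-separates all triples, then $F([\tau,\sigma])=\tau
e+f(\tau,\sigma)$ is a bilipschitz embedding of $D_{\omega,b}$
with distortion bounded in terms of $\Lambda$ and $c$.
\end{lemma}

\begin{proof} The map $F$ is well defined. It stretches each edge of
each $D_{n,b}$ by at most $1+\Lambda$, so it is
$(1+\Lambda)$-Lipschitz. Let $u=[\tau,\sigma]$,
$u'=[\tau',\sigma']$, and $\theta=\|F(u)-F(u')\|$. Applying $e^*$
gives $|\tau-\tau'|\le\theta$, and therefore
$\|f(\tau,\sigma)-f(\tau',\sigma')\|\le2\theta$. If
$\sigma=\sigma'$, then $d(u,u')\le\theta$. Otherwise
$\|\Delta f\|\le(2+\Lambda)\theta$, and \eqref{E:Dist} gives
\[d(u,u')\le|\tau-\tau'|+2\lambda_k(\tau)\le
\bigl(1+2(2+\Lambda)/c\bigr)\theta.\qedhere\]
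\end{proof}

We shall construct $f$ as a sum of three maps. The first separates
the triples for which $\lambda_k(\tau)$ is much smaller than
$2^{-k}$. The other two are small corrections which separate the
remaining triples.

\subsection{Random descents in the tree}

We use Azuma's inequality \cite{Azu67}: the sum of $\ell$
martingale differences, each bounded by $B$ in absolute value, is
at least $u>0$ with probability at most $\exp(-u^2/(2\ell B^2))$.

\begin{lemma}\label{L:Descent} There are an integer $K\ge2$ and
numbers $C_0,\kappa>0$, $0<\eta<1$ with the following property.
Let $t$ be a node, let $h,r\ge1$ be integers, and put $h_i=hK^i$.
Then there is a random sequence of nodes $t=s_r,s_{r-1},\dots,s_0$
such that $s_{i-1}$ is a descendant of $s_i$, at most
$h_i-h_{i-1}$ generations below it, and
\begin{equation}\label{E:SmallBall}
\PP\bigl(\|y_{s_0}-z\|\le\eta\mid s_r,\dots,s_i\bigr)\le
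C_0\exp(-\kappa h_i)
\end{equation}
for all $z\in X_0$ and $1\le i\le r$.
\end{lemma}

\begin{proof} For each node $s$ choose $\varphi_s$ in the unit ball
of $X^*$ with $\varphi_s(x_{s,1}-x_s)\ge\delta$. Given $s$ and
signs $\ep=(\ep_1,\dots,\ep_\ell)$, write
$s[j]=(s,\ep_1,\dots,\ep_{j-1})$ and define an affine
$1$-Lipschitz function on $X$ by
\[A_{s,\ep}(z)=\frac1\ell\sum_{j=1}^\ell\ep_j\,
\varphi_{s[j]}(z-x_{s[j]}).\] It is bounded by $2$ in absolute
value on the unit ball. Suppose that a path below $s$ is generated
by independent uniform signs, the first $\ell$ of which form
$\ep$. The vectors $x_{s'}$ along the path form a martingale.
Conditioning the $j$-th summand on $\ep_1,\dots,\ep_j$, we see
that
\begin{equation}\label{E:Mean}\E A_{s,\ep}(x_{s'})\ge\delta
\end{equation}
if $s'$ is the node reached after a fixed number, at least $\ell$,
of steps. On the other hand, for fixed $z$ with $\|z\|\le2$ the
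summands are martingale differences bounded by $3$. Thus
\begin{equation}\label{E:Azuma}
\PP\bigl(A_{s,\ep}(z)\ge\delta/8\bigr)\le
\exp(-\delta^2\ell/1152).
\end{equation}

For an affine $1$-Lipschitz function $A$, let
$v(A,s,n)=\E(A(x_{s'})-A(x_s))^2$, where $s'$ is reached from $s$
by $n$ uniform steps. We have $v(A,s,n)\le4$. If $s^{(m)}$ is the
node reached after $m\ell$ steps, orthogonality of martingale
increments gives
\begin{equation}\label{E:Orth}
v(A,s,n\ell)=\sum_{m=0}^{n-1}\E\,v(A,s^{(m)},\ell).
\end{equation}

Put $\beta=\delta^3/256$ and choose $K$ with
$K-1\ge320/(\delta\beta)$. Together with the nodes we choose
affine functions $A_r,\dots,A_1$, maintaining the inequality
\[V_i:=\sum_{j>i}4^{j-i}v(A_j,s_i,h_i)\le\beta.\]
It holds for $i=r$, when the sum is empty. Suppose that $s_i$ and
$A_j$, $j>i$, have been chosen. Let $\ell=h_{i-1}$. Take a uniform
path of length $h_i=K\ell$ below $s_i$, and an independent uniform
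$m\in\{1,\dots,K-1\}$. As a trial choice, put $s_{i-1}=s^{(m)}$
and $A_i=A_{s_i,\ep}$, where $\ep$ consists of the first $\ell$
steps. Consider the conditions
\begin{gather}
A_i(x_{s_{i-1}})\ge\delta/2,\label{E:C1}\\
\sum_{j>i}4^{j-i}\bigl(A_j(x_{s_{i-1}})-A_j(x_{s_i})\bigr)^2
\le16\beta/\delta,\label{E:C2}\\
V_{i-1}\le\beta.\label{E:C3}
\end{gather}
By \eqref{E:Mean} and the bound $2$, condition \eqref{E:C1} has
probability at least $\delta/4$. The left-hand side of
\eqref{E:C2} has expectation at most $V_i\le\beta$, so
\eqref{E:C2} fails with probability at most $\delta/16$. Apply
\eqref{E:Orth} to $A_j$, $j>i$, and, with $\ep$ fixed, to $A_i$
below $s^{(1)}$. This gives
\[\E V_{i-1}\le\frac{4(4+\beta)}{K-1}\le\frac{20}{K-1},\]
so \eqref{E:C3} also fails with probability at most $\delta/16$.
Thus all three conditions hold with probability at least
$\delta/8$. We define the law of $s_{i-1}$ by conditioning the
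trial on this event. Note that $A_i$ is determined by $s_i$ and
$s_{i-1}$.

By \eqref{E:C2}, the passage from $s_i$ to $s_{i-1}$ changes the
value of $A_j$, $j>i$, by at most $2^{i-j}\delta/4$. Together with
\eqref{E:C1} this shows that $A_i(x_{s_0})\ge\delta/4$ for every
$i$. Consequently, if $\|x_{s_0}-z\|\le\delta/8$, then $\|z\|\le2$
and $A_i(z)\ge\delta/8$. The last event is determined at stage
$i$. By \eqref{E:Azuma},
\[\PP\bigl(\|x_{s_0}-z\|\le\delta/8\mid s_r,\dots,s_i\bigr)\le
\frac8\delta\exp\Bigl(-\frac{\delta^2h_i}{1152K}\Bigr)\qquad(z\in
X).\] Finally, let $\eta=\delta/32$. If $\|y_{s_0}-z\|\le\eta$,
then $x_{s_0}$ is within $\delta/8$ of $2z+\theta e$, where
$\theta$ is a multiple of $\delta/8$ nearest to $e^*(x_{s_0})$.
There are at most $18/\delta$ possible values of $\theta$, and
\eqref{E:SmallBall} follows.
\end{proof}

We need two consequences of this lemma.

\begin{lemma}\label{L:Directions} For each $R\in\N$ there are
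$p\in\N$ and $0<\gamma<1$ such that every node $t$ has descendants
$t_1,\dots,t_R$, at most $p$ generations below it, for which
\[\Bigl\|\sum_{i=1}^R\theta_i(y_{t_i}-y_t)\Bigr\|\ge
\gamma\max_i|\theta_i|\qquad(\theta_1,\dots,\theta_R\in\mathbb R).\]
\end{lemma}

\begin{proof} Use Lemma \ref{L:Descent} with $r=1$, and with $h$ so
large that $(1+12/\eta)^RC_0\exp(-\kappa h_1)<1$. Put $p=h_1$. If
$\dim Z<R$, the ball of radius $3$ in a subspace $Z\subset X_0$
has an $\eta/2$-net with at most $(1+12/\eta)^R$ points. By
\eqref{E:SmallBall}, some value of $y_{s_0}-y_t$ is therefore at
distance more than $\eta/2$ from $Z$. So we can choose the vectors
$y_{t_i}-y_t$ successively, each at distance more than $\eta/2$
from the span of its predecessors. Their norms are at most $2$.
Estimating $\theta_R,\dots,\theta_1$ in turn gives the assertion
with $\gamma=\frac\eta2(1+4/\eta)^{-R}$.
\end{proof}

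The second consequence improves the exponent in
\eqref{E:SmallBall}. Fix an integer $L\ge20K\kappa^{-1}\ln b$, and
put $\rho=(\eta/4)^L$. For a tuple of nodes $\bs=(s^1,\dots,s^L)$
let
\[Y_\bs=\sum_{l=1}^L(\eta/4)^{l-1}y_{s^l}.\]
The set $\Y$ of all these vectors lies in the ball of radius $2$.
For each element of $\Y$ we fix a tuple which represents it. A
{\it descent} from $Y\in\Y$ is a sequence $\bs_r,\dots,\bs_0$
obtained by running independent copies of the process of Lemma
\ref{L:Descent} from the nodes of this tuple. We write
$Y_i=Y_{\bs_i}$, so that $Y_r=Y$.

\begin{lemma}\label{L:Tuples} {\rm (a)} For $m=h_i-h_{i-1}$ there is a
chain $Y_i=Z_0,Z_1,\dots,Z_m=Y_{i-1}$, determined by $\bs_i$ and
$\bs_{i-1}$, such that $2Z_{j-1}-Z_j\in\Y$ for $j=1,\dots,m$.

{\rm (b)} If $h$ is so large that $C_0\le\exp(\kappa h/2)$, then,
for $z\in X_0$ and $1\le i\le r$,
\[\PP\bigl(\|Y_0-z\|\le\rho\mid\bs_r,\dots,\bs_i\bigr)\le
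b^{-10h_{i+1}}.\]
\end{lemma}

\begin{proof} (a) Move each coordinate down one generation at a time,
and keep it fixed once it has arrived. The vector $2Z_{j-1}-Z_j$
is represented by the tuple in which each moving coordinate goes
to the other child.

(b) Suppose that $\|Y_0-z\|\le\rho$. For each $l$, the summands of
$Y_0$ after the $l$-th have total norm at most $2(\eta/4)^l$.
Hence $y_{s_0^l}$ is within $3\eta/4$ of a vector determined by
$z$ and $s_0^1,\dots,s_0^{l-1}$. By independence and
\eqref{E:SmallBall}, the probability is at most
$(C_0\exp(-\kappa h_i))^L\le\exp(-\kappa Lh_i/2)\le b^{-10Kh_i}$.
\end{proof}

\subsection{Separation near the ends of subdiamonds}

\begin{proposition}\label{P:Ends} There are $j_0\in\N$, $0<c_0<1$,
and a $2$-admissible map $g$ which $c_0$-separates all triples
with $\lambda_k(\tau)\le2^{-k-j_0}$.
\end{proposition}

\begin{proof} Choose integers $P\ge2$, $J\ge4$, and $Q$ with
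\begin{equation}\label{E:Param}
2^{P/2}\ge128/\rho,\qquad2^{J-P}\ge64/\rho,\qquad
Q\ge2+2^{P+6}/\rho.
\end{equation}
Then choose $h$ so large that Lemma \ref{L:Tuples}(b) applies and
the numbers
\[p_i=2Qb^{2P+2J-6h_{i+1}}\]
satisfy $\sum_{i\ge1}p_i\le\frac12$. Put $j_0=J+P+2h_1+1$.
\medskip

\noindent{\bf Step 1. The inductive scheme.} Identify dyadic
intervals of level $n$ with binary words of length $n$. The {\it
run} of an interval is the length of the longest final block of
equal digits in its word. We call an interval {\it marked} if its
run is exactly $J$.

We construct $2$-admissible maps $g_0,g_1,\dots$ such that $g_N$
differs from $g_{N-1}$ only in the interiors of marked intervals
of level $N$, and
\begin{itemize}
\item[$(*)$] for every $\sigma$, the map $g_N(\cdot,\sigma)$ is
affine, with slope in $\Y$, on each marked interval of level
greater than $N$.
\end{itemize}
We start with $g_0(\tau,\sigma)=\tau Y$ for some $Y\in\Y$. Since
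$\|g_N-g_{N-1}\|_\infty\le2^{1-N}$, the maps converge to a
$2$-admissible map $g$.

Let $I$ be a marked interval of level $N$. If its word ends in
zeros, let $v$ be its left endpoint. Otherwise let $v$ be its
right endpoint and reverse the orientation, which does not affect
runs. In both cases $v\in2^{J-N}\Z$. We define $g_N$ on $I$
separately for each value of $\sigma|(N-J)$, so fix this value. It
determines $g_{N-1}(v,\sigma)$.

We pass to local coordinates. Put $\xi=2^N|\tau-v|\in[0,1]$,
subtract the value at $v$ from all maps, and multiply them by
$2^N$, or by $-2^N$ if the orientation was reversed. Subtract $N$
from all levels and from the indices of $\sigma$. Thus the free
symbols are $\sigma_{-J},\sigma_{-J+1},\dots$, and $\sigma|a$ now
means $(\sigma_{-J},\dots,\sigma_{a-1})$. By $(*)$,
\[g_{N-1}(\xi,\sigma)=\xi Y(\sigma),\]
where $Y(\sigma)\in\Y$ depends only on $\sigma|0$.
\medskip

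\noindent{\bf Step 2. Slots.} For a dyadic interval $W$ and
$m\ge0$, let $W^{(m)}$ be obtained by appending to its word the
first $m$ digits of $0101\dots$. For $m\ge1$, let $W^{[m]}$ be the
half of $W^{(m-1)}$ other than $W^{(m)}$. The intervals $W^{[m]}$
do not overlap and have lengths $2^{-m}|W|$. We also put
$B_a=[2^{-a-1},2^{-a}]$ for $a\ge0$.

A {\it target} is a multiple $n$ of $P$ with $n\ge P+2h_1$. For a
target $n$, put
\[a_0=n,\qquad a_i=n-P-2h_i\quad(1\le i\le r),\]
where $r=r(n)\ge1$ is the largest integer with $n-P-2h_r\ge0$.
Define the {\it slots} of $n$ by
\[S_{n,0}=B_n^{[1]},\qquad
S_{n,i}=B_{a_i}^{[P+h_i+h_0+1]}\quad(1\le i\le r).\] The slot
$S_{n,i}$ has length $w_i=2^{-n-2+h_i-h_0}$. Its upper index
determines $i$, and then its lower index determines $n$. Hence no
two slots overlap.

A {\it code} for $n$ assigns to each $\sigma$ a possible descent
$\bs_r(\sigma),\dots,\bs_0(\sigma)$ from $Y(\sigma)$, in such a
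way that $\bs_{i-1}(\sigma)$ depends only on $\sigma|a_i$ for
$1\le i\le r$. Suppose for the moment that a code has been chosen
for each target. We define $g_N(\cdot,\sigma)$ by
$g_N(0,\sigma)=0$ and by the following values of its derivative
$g_N'$, in which $Y=Y(\sigma)$ and $Y_i=Y_{\bs_i(\sigma)}$.
\begin{itemize}
\item Outside the slots, $g_N'=Y$.
\item On $S_{n,0}$, $g_N'=Y_0$.
\item For $i\ge1$, let $Z_0,\dots,Z_m$ be the chain from $Y_i$ to
$Y_{i-1}$ in Lemma \ref{L:Tuples}(a). Put $g_N'=2Z_{j-1}-Z_j$ on
$S_{n,i}^{[j]}$ for $1\le j\le m$, and $g_N'=Y$ on
$S_{n,i}^{(m)}$.
\end{itemize}
All these values belong to $\Y$. Since $2^{-m}w_i=w_{i-1}$,
telescoping gives
\[\int_{S_{n,i}}(g_N'-Y)=w_i(Y_i-Y)-w_{i-1}(Y_{i-1}-Y)
\qquad(i\ge1).\] Therefore
\begin{equation}\label{E:Tele}
\int_{S_{n,0}\cup\dots\cup S_{n,i}}(g_N'-Y)=w_i(Y_i-Y)
\qquad(0\le i\le r).
\end{equation}
The right-hand side vanishes for $i=r$, so $g_N(1,\sigma)=Y$, as
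required.

We check admissibility. If some slots of $n$ lie in $[0,2^{-a}]$,
they are $S_{n,0},\dots,S_{n,i}$, where $i=r$ or $a_{i+1}<a$. In
either case \eqref{E:Tele} depends only on $\sigma|a$. Thus
$g_N(2^{-a},\sigma)$ depends only on $\sigma|a$. The same is true
of $g_N'$ on $B_a$, and hence of $g_N$ on $B_a$. As $B_a$ meets
$2^{-j}\Z$ only for $j\ge a$, the map $g_N$ is $2$-admissible.

We check $(*)$. The intervals $[0,2^{-a}]$, $a\ge1$, have run
greater than $J$. So every marked interval strictly inside $I$
lies in some $B_a$. The only dyadic subintervals of $B_a$ on which
$g_N'$ can be nonconstant have the form $B_a^{(j)}$ or $S^{(j)}$,
where $S$ is a slot. Their runs are at most $3$, so they are not
marked.
\medskip

\noindent{\bf Step 3. Choice of the codes.} We choose the codes in
increasing order of the targets. Fix a target $n$ and put
$w=w_0=2^{-n-2}$. Let $G(\xi,\sigma)$ be $\xi Y(\sigma)$ plus the
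integral of $g_N'-Y(\sigma)$ over the part of $[0,\xi]$ covered by
slots of smaller targets. This map is already defined, is
$2$-Lipschitz in $\xi$, and depends only on $\sigma|n$. Let
\[\Phi(\xi,\sigma)=G(\xi,\sigma)+w\bigl(Y_0(\sigma)-Y(\sigma)\bigr),\]
where $Y_0(\sigma)$ refers to the code for $n$. By
\eqref{E:Param}, the interval $[2^{-n},2^{P-n}]$ has a
$\rho w/16$-net with at most $Q$ points. We say that $\sigma$ and
$\sigma'$ {\it collide} if they first differ at an index less than
$a_1$ and
\[\|\Phi(\xi,\sigma)-\Phi(\xi,\sigma')\|\le\rho w\]
at some point of this net. We claim that there is a code without
collisions.

Let $1\le i\le r$. Fix a word $\sigma|a_i$ and a possible history
$\bs_r,\dots,\bs_i$ for it. By induction on $i$ we construct a
random {\it continuation}, that is, a choice of
$\bs_{i-1},\dots,\bs_0$ for all extensions of this word which
obeys the dependence rule for codes. It will have two properties:
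\begin{itemize}
\item[(i)] No two extensions of the word collide.
\item[(ii)] For each extension $\sigma$, the law of $Y_0(\sigma)$
is at most $\prod_{j<i}(1-p_j)^{-1}$ times the conditional law of
$Y_0$ in a random descent with the given history.
\end{itemize}
The product in (ii) is at most $2$. For $i=1$ we draw $\bs_0$ from
its conditional law, and (i) holds by the definition of a
collision.

Suppose that continuations have been constructed for $i$. Put
$a_{r+1}=-J$, so that $\sigma|a_{r+1}$ is the empty word. Fix
$\sigma|a_{i+1}$. For each of its extensions $\sigma|a_i$, fix a
history and take a continuation, independently of the others. By
(i), a collision can occur only between sequences with different
words $\sigma|a_i$. For such a pair, and a fixed point of the net,
condition on $Y_0(\sigma')$. A collision then requires
$Y_0(\sigma)$ to lie in a given ball of radius $\rho$. By (ii) and
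Lemma \ref{L:Tuples}(b), this has probability at most
$2b^{-10h_{i+1}}$. Moreover,
\[n-a_{i+1}\le P+J+2h_{i+1};\]
for $i=r$ this follows from the maximality of $r$. So there are at
most $b^{2P+2J+4h_{i+1}}$ pairs $(\sigma|n,\sigma'|n)$ to
consider, and the probability of any collision is at most $p_i$.

If $i<r$, we obtain a continuation for $i+1$ as follows. First
draw $\bs_i$ from its conditional law. With $\bs_i$ fixed, take
independent continuations as above and condition them on the
absence of collisions. Properties (i) and (ii) follow. If $i=r$,
the histories are just the tuples representing $Y(\sigma)$. Since
$p_r<1$, we get a code without collisions. This proves the claim
and completes the definition of $g_N$.
\medskip

\noindent{\bf Step 4. The estimate.} Let $n$ be a target, let
$2^{-n}\le\xi\le2^{P-n}$, and suppose that $\sigma,\sigma'$ first
differ at an index less than $a_1$. The difference
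$\Phi(\cdot,\sigma)-\Phi(\cdot,\sigma')$ is $4$-Lipschitz, so
\begin{equation}\label{E:Phi}
\|\Phi(\xi,\sigma)-\Phi(\xi,\sigma')\|\ge\tfrac34\rho w.
\end{equation}

The interval $[0,\xi]$ contains $S_{n,0}$ and does not overlap the
other slots of $n$. Hence $g_N(\xi,\sigma)-\Phi(\xi,\sigma)$ comes
only from the targets $n'=n+mP$, $m\ge1$. If $S_{n',i}$ overlaps
$[0,2^{P-n}]$, then $i=0$ or $2h_i\le mP$. These slots of $n'$
have total length at most $2w2^{-mP/2}$. Since $\|g_N'-Y\|\le4$,
we get
\begin{equation}\label{E:Err1}
\|g_N(\xi,\sigma)-\Phi(\xi,\sigma)\|\le16w2^{-P/2}\le\rho w/8.
\end{equation}

Later modifications can change the value at $\xi$ only if $\xi$ is
interior to a marked interval strictly inside $I$. The largest
such interval lies in some $B_a$ with $a\ge n-P$, and its level is
at least $a+J$. The maps $g$ and $g_N$ are $2$-Lipschitz and agree
at its endpoints. Thus
\begin{equation}\label{E:Err2}
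\|g(\xi,\sigma)-g_N(\xi,\sigma)\|\le2\cdot2^{P-n-J}\le\rho w/8.
\end{equation}
Using \eqref{E:Err1} and \eqref{E:Err2} for both $\sigma$ and
$\sigma'$, we deduce from \eqref{E:Phi} that
\begin{equation}\label{E:Local}
\|g(\xi,\sigma)-g(\xi,\sigma')\|\ge\rho w/4\ge c_0\xi,\qquad
c_0=\rho2^{-P-4}.
\end{equation}

We return to the original coordinates. Consider a triple with
$0<\lambda_k(\tau)\le2^{-k-j_0}$. Let $v$ be the point of
$2^{-k}\Z$ nearest to $\tau$, and let $k_0\le k$ be the least
nonnegative integer with $v\in2^{-k_0}\Z$. The interval $I$ of
level $N=k_0+J$ adjacent to $v$ on the side of $\tau$ is marked,
and $\sigma|(N-J)=\sigma'|(N-J)$. In the local coordinates of $I$,
the first difference of $\sigma$ and $\sigma'$ has index
$k'=k-N\ge-J$, and $\xi\le2^{-k'-j_0}<1$. Choose a multiple $n$ of
$P$ with $2^{-n}\le\xi\le2^{P-n}$. Then $n\ge k'+j_0$. By the
definition of $j_0$, the number $n$ is a target and $a_1>k'$. So
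\eqref{E:Local} applies and gives $\|\Delta g\|\ge
c_0\lambda_k(\tau)$.
\end{proof}

\subsection{Separation away from the ends}

Let $j_0$ be as in Proposition \ref{P:Ends}. Put $R=50b$, and take
$p$ and $\gamma$ from Lemma \ref{L:Directions}.

\begin{proposition}\label{P:Bulk} The following holds for every
sufficiently large even integer $M$. Let $G$ be $3$-admissible,
let $2^{-2M}\le w\le1$, and let $q\in\{0,4M\}$. Then there is a
$1$-admissible map $f$ such that $G+wf$
$(w\gamma2^{-M}/8)$-separates every triple for which
$\lambda_k(\tau)\ge2^{-k-j_0}$ and $N\le k<N+4M$ for some
$N\in\{q,q+8M,q+16M,\dots\}$.
\end{proposition}

\begin{proof} We assume that
\begin{equation}\label{E:M}
M\ge p,\qquad4MR\,2^{-M/2}\le2^{-p},\qquad
2^M\ge80\cdot2^{j_0}/\gamma.
\end{equation}
For $N=q,q+8M,\dots$ we construct $1$-admissible maps $f_N$ which
are affine on each interval of level $N$, for each $\sigma$, with
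slope equal to one of the vectors $y_t$. We start with
$f_q(\tau,\sigma)=\tau y_\emptyset$. The next map will agree with
$f_N$ on $2^{-N}\Z$, so the sequence will converge to a
$1$-admissible map $f$.

Fix an edge $(I,\sigma|N)$ and let $y_t$ be the slope of $f_N$ on
it. With $t_1,\dots,t_R$ as in Lemma \ref{L:Directions}, let
\[U=\Bigl\{\sum_{i=1}^R\theta_i(y_{t_i}-y_t):\
2^M\theta_i\in\{1,\dots,2^{M/2}\}\Bigr\}.\] This set has
$2^{MR/2}$ points, at mutual distances at least $\gamma2^{-M}$.
For each $m$ with $N\le m<N+4M$, each edge $E$ of $D_{m,b}$ which
evolved from our edge, and each $a\in\{1,\dots,b\}$, choose
$u_{E,a}\in U$ uniformly and independently. On our edge put
\[\widetilde f(\tau,\sigma)=f_N(\tau,\sigma)+
\sum_{m=N}^{N+4M-1}\lambda_m(\tau)\,u_{E_m(\tau,\sigma),\sigma_m}.\]
Here $E_m(\tau,\sigma)$ is the edge given by $\sigma|m$ and the
interval of level $m$ containing $\tau$. The $m$-th term vanishes
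on $2^{-m}\Z$ and depends only on $\sigma|(m+1)$. Thus $\widetilde
f$ has the dependence on $\sigma$ required for admissibility.

On each interval of level $N+4M$ the slope of $\widetilde f$ is
\[y_t+\sum_{i=1}^R\theta_i(y_{t_i}-y_t),\qquad
\theta_i\in2^{-M}\Z,\quad|\theta_i|\le4M2^{-M/2}.\] Expand $y_t$
and all $y_{t_i}$ as averages of their descendants lying $p$
generations below $t$. The resulting coefficients of the slope
have sum $1$ and are multiples of $2^{-M-p}$. By \eqref{E:M} they
are nonnegative. So the slope is the average of $2^{2M}$ vectors
$y_s$, with repetitions, and $\widetilde f$ is $1$-admissible. On
each interval of level $N+6M$, replace $\widetilde f$ by the
broken line with the same endpoints which has these $2^{2M}$
vectors as consecutive slopes, on intervals of level $N+8M$. We
list the vectors in an order depending only on the edge of
$D_{N+4M,b}$. This defines $f_{N+8M}$. Whatever the later choices
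are, $f$ agrees with $\widetilde f$ on $2^{-N-6M}\Z$, and so
\begin{equation}\label{E:Later}
\|f-\widetilde f\|_\infty\le2^{-N-6M}.
\end{equation}

It remains to choose the vectors $u_{E,a}$. Consider a triple on
our edge with $\tau\in2^{-N-8M}\Z$ and $N\le k<N+4M$. We require
that
\begin{equation}\label{E:Grid}
\|\Delta(G+w\widetilde f)\|\ge\tfrac12w\gamma2^{-M}\lambda_k(\tau).
\end{equation}
This is trivial if $\lambda_k(\tau)=0$. Otherwise the variable
$u_{E_k(\tau,\sigma),\sigma_k}$ occurs exactly once on the left,
with coefficient $w\lambda_k(\tau)$. When the other variables are
fixed, at most one of its values violates \eqref{E:Grid}. So
\eqref{E:Grid} fails with probability at most $2^{-MR/2}=2^{-25Mb}$.
The inequality depends only on $\tau$ and on the first $N+8M$
terms of $\sigma$ and $\sigma'$. There are at most
$(2^{8M}+1)b^{16M}\le b^{25M}$ possibilities. As $b<2^b$, some
choice satisfies all the inequalities \eqref{E:Grid}. We make such
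a choice on every edge.

Now let $N\le k<N+4M$, and let $\tau$ be arbitrary with
$\lambda_k(\tau)\ge2^{-k-j_0}$. Move $\tau$ to the nearest point
of $2^{-N-8M}\Z$. This decreases $\lambda_k(\tau)$ by at most a
factor of $2$, and changes $\Delta(G+w\widetilde f)$ by at most
$8\cdot2^{-N-8M}\le8w2^{-N-6M}$. By \eqref{E:Later} and
\eqref{E:Grid},
\[\|\Delta(G+wf)\|\ge\tfrac14w\gamma2^{-M}\lambda_k(\tau)
-10w2^{-N-6M}.\] Since $2^{-N-6M}\le2^{j_0-2M}\lambda_k(\tau)$,
the last condition in \eqref{E:M} shows that the right-hand side
is at least $w\gamma2^{-M}\lambda_k(\tau)/8$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{T:Main}] Let $g$ and $c_0$ be
given by Proposition \ref{P:Ends}. Put
\[w_1=c_0/8,\qquad c_1=w_1\gamma2^{-M}/8,\qquad w_2=c_1/4,\qquad
c_2=w_2\gamma2^{-M}/8,\] where $M$ is so large that Proposition
\ref{P:Bulk} holds and $w_2\ge2^{-2M}$. Apply that proposition
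with $G=g$, $w=w_1$, and $q=0$ to get a map $f^{(1)}$. Apply it
again with $G=g+w_1f^{(1)}$, $w=w_2$, and $q=4M$ to get $f^{(2)}$.
The map
\[f=g+w_1f^{(1)}+w_2f^{(2)}\]
is $3$-admissible.

If $\lambda_k(\tau)\le2^{-k-j_0}$, then, by \eqref{E:Upper}, $f$
separates the triple with constant $c_0-2w_1-2w_2\ge c_0/2$. For
all other triples consider the remainder of $k$ modulo $8M$. If it
is less than $4M$, then $f$ separates the triple with constant
$c_1-2w_2=c_1/2$. Otherwise $f$ separates it with constant $c_2$.
Thus $f$ $c_2$-separates all triples, and Lemma \ref{L:Reduce}
completes the proof.
\end{proof}

\begin{remark} In the equivalent norm
$\max\{|e^*(z)|,\frac13\|z-e^*(z)e\|\}$ on $X$, the embedding which
we constructed is isometric on every geodesic from the bottom to
the top. We made no attempt to optimize its distortion. Our bound
grows with $b$, and the proof does not cover countably branching
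diamonds.
\end{remark}

\section{Acknowledgements}

The construction of curves by rearranging convex decompositions,
and the use of a hyperplane to provide their parameter, are taken
from \cite{Ost14b}; see also \cite{Ost14a}. The labelling of
vertices by a height and a sequence of branches is of the kind
used in \cite{OR17}. The requirement on the codes in Proposition
\ref{P:Ends}, that sequences remain apart after they diverge, was
suggested by Schulman's tree codes \cite{Sch96}.

\renewcommand{\refname}{}
\end{document}
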